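\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\e}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all irrational $\a$ for which $\{n\in\NN \mid \norm{\a n^2}\le \e(n)\}$ is a basis of order $2$ for some $\e(n)\to0$. They form a set of Hausdorff dimension $1/2$. We also locate the fastest decay for which such $\a$ exist: the threshold is reached when $1/\e$ is a compositional square root of the logarithm. In particular, Erd\H{o}s's rate $1/\log n$ is attainable, and no rate $n^{-\theta}$ is. Finally, for almost all $\a$ and $\e(n)=n^{-\theta}$, the sumset has density $1$ if $\theta<1/2$ and density $0$ if $\theta>1/2$.
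\end{abstract}

\title[Quadratic sets of recurrence as bases]{Quadratic sets of recurrence as bases: classification and thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Given an irrational $\a$ and a positive function $\e$, put
$$
\cA=\cA_\e^\a=\{n\in\NN \mid \norm{\a n^2}\le \e(n)\}.
$$
Here $\norm{t}=\dist(t,\ZZ)$, and $\NN$ includes $0$. The set $\cA$ is a \emph{basis of order $h$} if the $h$-fold sumset $h\cA$ omits only finitely many positive integers. It is an \emph{almost basis of order $h$} if $h\cA$ has density $1$.

Erd\H{o}s asked whether $\cA$ is a basis of order $2$ when $\a=\sqrt2$ and $\e(n)=1/\log n$. Konieczny \cite{Kon} showed that it is not. By his Theorem A, almost every $\a$ fails in the same way for all $\e(n)\to0$. On the other hand, if $\e$ decays sufficiently slowly, then $\cA$ is always an almost basis of order $2$ and a basis of order $3$, and for uncountably many $\a$ it is a basis of order $2$. Those exceptional $\a$ come from a special construction, with no explicit rate of decay. This leaves two questions.

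\begin{question}
Exactly which $\a$ are exceptional?
\end{question}

\begin{question}
How fast can $\e$ decay if $\cA$ is to be a basis of order $2$? Does Erd\H{o}s's question have a positive answer for any irrational $\a$?
\end{question}

We answer the first question completely.

\begin{theoremA}
For irrational $\a$, the following conditions are equivalent.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $\cA$ is a basis of order $2$ for some $\e(n)\to0$.
\item\label{A2} $\cA$ is a basis of order $2$ for every constant $\e>0$.
\item\label{A3} There are fractions $m_i/q_i\to\a$, with $q_i>0$, such that
$$|q_im_{i+1}-q_{i+1}m_i|=1,\qquad q_{i+1}/q_i\to\infty,$$
and each positive integer divides $q_iq_{i+1}$ for all large $i$.
\end{enumerate}
The set $E$ of such $\a$ has Hausdorff dimension $1/2$.
\end{theoremA}

For instance, $E$ contains no badly approximable number. This case was settled in \cite[Section 1.3]{Kon} for small constant $\e$, and left open there for $\e(n)\to0$.

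From now on, $\e$ is a \emph{rate}, by which we mean a non-increasing function from $[0,\infty)$ to $(0,1/2]$, and we write $\psi=1/\e$. Formulas such as $1/\log n$ are understood to be replaced by $1/2$ for small $n$. This costs nothing in \ref{A1}, since $\e(n)$ may be replaced by $\sup_{n'\ge n}\e(n')$. The answer to the second question involves the composition of $\psi$ with itself.

\begin{theoremB}
There is an absolute constant $C$ such that the following hold for every rate $\e\to0$.
\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
\item\label{B1} If $\psi(\psi(x)^C)=o(\log x)$, then the set of $\a$ for which $\cA$ is a basis of order $2$ has Hausdorff dimension $1/2$.
\item\label{B2} If $\psi(x)\le x$ and $\psi(\psi(x)^{1/50})\ge(\log x)(\log\log x)^4$ for all large $x$, then $\cA$ is not a basis of order $2$ for any irrational $\a$.
\end{enumerate}
\end{theoremB}

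Item \ref{B1} covers $\e(n)=1/\log n$, and even $\exp(-(\log\log n)^A)$ for every $A>0$. Item \ref{B2} excludes $\exp(-(\log n)^c)$ for every $c>0$, and hence every $n^{-\theta}$. The two items meet in the following sense. Suppose that
$$\psi(x^2)=\psi(x)^{1+o(1)},\qquad \psi(\psi(x))=(\log x)^{\kappa+o(1)}.$$
Then some irrational $\a$ gives a basis of order $2$ if $\kappa<1$, and none does if $\kappa>1$.

For polynomial rates it remains to consider almost bases, and bases of order $3$. For $\a$ of finite irrationality exponent, \cite[Theorem 2.6]{Kon} gives an almost basis of order $2$ when $\e(n)=n^{-o(1)}$, and its proof allows a small unspecified power. As reported in \cite{Kon}, Deshouillers, Erd\H{o}s and S\'ark\"ozy \cite{DES} obtained a basis of order $3$ for the golden ratio with $\e(n)$ of order $n^{-1/12}$.

\begin{theoremC}
Let $\e(n)=n^{-\theta}$ with $\theta>0$.
\begin{enumerate}[label=\textbf{C\arabic*.},ref=\textbf{C\arabic*}]
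\item\label{C1} For almost all $\a$, the set $2\cA$ has density $1$ if $\theta<1/2$, and density $0$ if $\theta>1/2$.
\item\label{C2} For almost all $\a$, the set $\cA$ is a basis of order $3$ if $\theta<1/3$.
\item\label{C3} If $\a$ has irrationality exponent $2$, then $\cA$ is an almost basis of order $2$ for $\theta<1/3$, and a basis of order $3$ for $\theta<1/4$.
\end{enumerate}
\end{theoremC}

By Roth's theorem, \ref{C3} applies to all algebraic irrationals. We do not expect the exponents in \ref{C2} and \ref{C3} to be optimal, and we leave open the borderline cases $\kappa=1$ and $\theta=1/2$ above.

Section \ref{sec:neg} contains the negative results. We start from Konieczny's observation that certain rational approximations to $N\a$ obstruct representations of $N$. When $\e$ is variable, such an obstruction can be evaded by a representation with one small summand, and the main task is to show that the obstructions cannot all be evaded. For Theorem A we do this by passing to a limit in $\RR$ and in the profinite integers simultaneously. For \ref{B2} we show that evasion would force a non-zero integer to have too many prime factors. In Section \ref{sec:pos} we use small summands constructively, and complete the proofs of Theorems A and B. Theorem C is proved by Fourier analysis in Section \ref{sec:poly}. Quoted results are stated in the Appendix. References to \cite{Kon} follow the numbering of the arXiv version.

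\section{Non-bases of order $2$}\label{sec:neg}

In this section we prove the implication \ref{A1} $\Rightarrow$ \ref{A3}, and item \ref{B2}.

\subsection{Obstructions}

For $v=(q,m)\in\ZZ^2$ write
$$q(v)=q,\qquad m(v)=m,\qquad y(v)=q\a-m,\qquad Q(v)=q(v)y(v).$$
The determinant of two vectors is
\begin{equation}\label{eq:wedge}
v\wedge w=q(v)m(w)-m(v)q(w)=y(v)q(w)-q(v)y(w).
\end{equation}
Let $\Lambda_k$ be the lattice of those $v$ with $k\mid q(v)$. For even $k$, call $v\in\Lambda_k$ \emph{$k$-odd} if $q(v)/k$ and $m(v)$ are both odd. An \emph{obstruction of level $k$} is a $k$-odd vector $v$ with $|Q(v)|<k$. Its \emph{strength} is
$$s=\frac{k-|Q(v)|}{k^2}\le\frac1k.$$
If $q(v)=kN>0$, we say that it is an obstruction \emph{at $N$}. The first lemma is a quantitative form of \cite[Lemmas 1.1 and 1.2]{Kon}.

\begin{lemma}\label{lem:evade}
Let $v=(kN,m)$ be an obstruction at $N$ of level $k$ and strength $s$. If $n\le N/2$ and $n,N-n\in\cA$, then $\e(n)\ge s/2$ and
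\begin{equation}\label{eq:evade}
\norm{\frac{Q(v)}{k^2}+\frac{(N-2n)m}{k}+n^2\a}\le\e(N/2)+\frac{2n}{kN}.
\end{equation}
\end{lemma}

\begin{proof}
Since $N\a=m/k+Q(v)/(k^2N)$, we have
$$(N-n)^2\a-n^2\a=\frac{(N-2n)m}{k}+\Big(1-\frac{2n}N\Big)\frac{Q(v)}{k^2}.$$
This gives \eqref{eq:evade}. As $(N-2n)m$ is odd and $k$ is even, the right side is at distance at least $s$ from $\ZZ$. Hence $s\le\e(n)+\e(N-n)\le2\e(n)$.
\end{proof}

\begin{lemma}\label{lem:c0}
If $\e\to0$ and $\cA$ is a basis of order $2$, then there is $c_0>0$ such that $|Q(v)|\ge c_0$ for all $2$-odd $v$.
\end{lemma}

\begin{proof}
Otherwise there are obstructions of level $2$ with $Q(v)\to0$, at integers $N\to\infty$. The summands $n$ in Lemma \ref{lem:evade} are bounded, so one value occurs infinitely often. For this value \eqref{eq:evade} gives $\frac12+n^2\a\in\ZZ$, which is impossible.
\end{proof}

We will look for obstructions along lines. The $k$-odd vectors form a non-zero coset of $2\Lambda_k$. So if $z$ is primitive in $\Lambda_k$ and not $k$-odd, then $\Lambda_k$ has a basis $z,w$ with $w$ being $k$-odd. The vector $w+tz$ is then $k$-odd for all even $t$, and by \eqref{eq:wedge} the polynomial
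\begin{equation}\label{eq:f}
f(t)=Q(w+tz)/k
\end{equation}
has discriminant $1$. Its coefficient of $t^2$ is $Q(z)/k$. The next lemma is in the spirit of Scott's theorem \cite{Scott} that $1$ is the optimal constant for approximation by fractions with odd numerator and denominator.

\begin{lemma}\label{lem:parabola}
Let $f$ be a real quadratic polynomial with discriminant $1$ and leading coefficient $\pm1/X$, where $X\ge2$. Let $0\le\delta\le1/4$, and suppose that $|f|\ge1-\delta$ on a coset $t_0+2\ZZ\subset\RR$. Then
$$\delta\ge X^{-2}\qquad\text{and}\qquad\dist(X,2\ZZ)\le5\sqrt\delta.$$
\end{lemma}

\begin{proof}
After a translation, $|f(t)|=|t^2-X^2/4|/X$. Put $u=1-\delta$ and $b=(X^2/4+uX)^{1/2}>1$. If $X<4u$, then $|f|<u$ on $(-b,b)$, and this interval meets the coset. So $X\ge4u$, and $|f|<u$ on the two intervals $\pm(a,b)$, where $a=(X^2/4-uX)^{1/2}$. Their length $d=b-a$ is therefore at most $2$. With $S=a+b$ we have
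$$dS=2uX,\qquad d^2+S^2=X^2.$$
It follows that $d\ge2u$ and $u\le S/X\le1-d^2/(2X^2)$. Thus $\delta\ge2u^2/X^2\ge X^{-2}$.

The midpoints $\pm S/2$ are at distance at least $d/2\ge1-\delta$ from $t_0+2\ZZ$, so both are within $\delta$ of $t_0+1+2\ZZ$. Hence $\dist(S,2\ZZ)\le2\delta\le\sqrt\delta$. Finally, $0\le X-S=d^2/(X+S)\le4/X\le4\sqrt\delta$.
\end{proof}

\subsection{Arbitrary rates}

\begin{theorem*}[\ref{A1} $\Rightarrow$ \ref{A3}, restated]
If $\e\to0$ and $\cA$ is a basis of order $2$, then $\a$ satisfies \ref{A3}.
\end{theorem*}

We keep these hypotheses throughout the subsection. Let $c_i\in\ZZ^2$ be the convergents of $\a$, written as vectors (Fact \ref{fact:cf}), and let $T_i=q(c_i)$. Define $\iota_i\in\mathrm{SL}_2(\ZZ)$ by $\iota_i(a,b)=ac_i\pm bc_{i-1}$. By compactness, every infinite set of indices contains a sequence along which the sign is constant and, for all $v\in\ZZ^2$, the limits
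\begin{align*}
x^*(v)&=\lim q(\iota_iv)/T_i\in\RR,& y^*(v)&=\lim T_i\,y(\iota_iv)\in\RR,\\
q^*(v)&=\lim q(\iota_iv)\in\widehat\ZZ,& m^*(v)&=\lim m(\iota_iv)\in\widehat\ZZ
\end{align*}
exist. Here $\widehat\ZZ=\prod_p\ZZ_p$. Fix such a sequence and put $Q^*=x^*y^*=\lim Q\circ\iota_i$. From \eqref{eq:wedge},
\begin{equation}\label{eq:wedge*}
v\wedge w=q^*(v)m^*(w)-m^*(v)q^*(w)=y^*(v)x^*(w)-x^*(v)y^*(w).
\end{equation}
In particular, $Q^*$ has discriminant $1$. We define $\Lambda_k^*$, its $k$-odd vectors, and \emph{limit obstructions} as before, using $q^*,m^*,Q^*$ in place of $q,m,Q$.

Let $v$ be a limit obstruction of level $k$, and write $q^*(v)=kN^*$. Since $y(\iota_iv)\to0$ and $\a$ is irrational, $|q(\iota_iv)|\to\infty$. Choose $\tau=\pm1$ so that $q(\iota_i\tau v)>0$ infinitely often; necessarily $\tau=\sgn x^*(v)$ if $x^*(v)\ne0$. For large $i$, the vectors $\iota_i\tau v$ are obstructions whose strengths are bounded below. So the summands $n$ in Lemma \ref{lem:evade} are bounded, and some $n\in\NN$ satisfies
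\begin{equation}\label{eq:limit}
\frac{Q^*(v)}{k^2}+\frac{(N^*-2\tau n)m^*(v)}{k}+n^2\a\equiv0\pmod1.
\end{equation}
The middle numerator is read modulo $k$. Multiplying by $k$, we get
\begin{equation}\label{eq:shape}
Q^*(v)=k\cdot(\text{odd integer})-k^2n^2\a,\qquad n\ge1,
\end{equation}
where $n=0$ is excluded because $|Q^*(v)|<k$.

\begin{lemma}\label{lem:none}
Suppose that $k$ is even and there is no limit obstruction of level $k$. Then for $v\in\Lambda_k^*$ the number $Q^*(v)/k$ is an integer, and it is odd only if $v$ is $k$-odd.
\end{lemma}

\begin{proof}
Minkowski's theorem gives a primitive $z\in\Lambda_k^*$ with $|x^*(z)|+|y^*(z)|\le\sqrt{2k}$. Then $|Q^*(z)|\le k/2$, so $z$ is not $k$-odd. Choose $w$ and $f$ as in \eqref{eq:f}, with $Q^*$ in place of $Q$. We have $|f|\ge1$ on $2\ZZ$, so Lemma \ref{lem:parabola} with $\delta=0$ forces $Q^*(z)=0$. Hence $f(t)=\pm t+f(0)$, and $f(0)$ must be an odd integer. The claim follows from the formula $Q^*(dw+tz)/k=d(\pm t+df(0))$.
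\end{proof}

\begin{lemma}\label{lem:rational}
The form $Q^*$ has rational coefficients.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:none}, there is a limit obstruction $v_j$ of level $2^j$ for each $j\ge1$. No two of them are proportional, because $q^*(v_j)/m^*(v_j)$ has $2$-adic valuation $j$. A binary quadratic form is determined by its values at three pairwise non-proportional vectors. So \eqref{eq:shape} gives $Q^*=Q_0-\a Q_1$ with rational forms $Q_0,Q_1$, and
$$Q_0(v_j)=2^j\cdot(\text{odd integer}),\qquad Q_1(v_j)=4^jn_j^2\ne0.$$
The ratio $Q_1(v_j)/Q_0(v_j)$ is non-zero and has valuation at least $j$. Hence $Q_0$ and $Q_1$ are linearly independent.

Let $v_\infty\in\ZZ_2^2$ be a limit point of the $v_j$. It is non-zero, as the $m^*(v_j)$ are odd. It is a zero of $Q_0$, of $Q_1$, and of the $2$-adic component of $q^*$. Consequently the greatest common divisor of $Q_0$ and $Q_1$ is a rational linear form vanishing at $v_\infty$. After a change of variables in $\mathrm{SL}_2(\ZZ)$, we may take this form to be the first coordinate. Then
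$$Q^*(a,b)=a(\sigma b+\xi a),\qquad\xi=\rho-\lambda\a,\qquad\rho,\lambda\in\QQ.$$
Here $\sigma=\pm1$ because the discriminant is $1$, and $\lambda\ne0$ because $Q^*$ is not rational. By \eqref{eq:wedge*}, the $2$-adic components of $q^*$ and $m^*$ have the form
$$q^*(a,b)=ua,\qquad m^*(a,b)=u^{-1}b+u'a,\qquad u\in\ZZ_2^\times,\ u'\in\ZZ_2.$$

For $j\ge1$, let $b_j$ be the odd integer for which $\gamma_j=\sigma b_j+2^j\xi$ lies in $(-1,1)$. Then $(2^j,b_j)$ is a limit obstruction of level $2^j$. Apply \eqref{eq:limit} to it, and call the sign $\tau_j$. Comparing coefficients of $\a$ gives $n^2=\lambda$, so $n\ge1$ does not depend on $j$. The rational part gives
$$\rho+2^{-j}b_j\big(\sigma+1-2\tau_jnu^{-1}\big)\in\ZZ_2.$$
Thus $2\tau_jnu^{-1}\to\sigma+1$ in $\ZZ_2$. It follows that $\sigma=1$, and that $\tau_j$ is eventually constant.

The form $x^*$ is proportional to $a$ or to $b+\xi a$. In the first case, \eqref{eq:wedge*} would give $(1,0)\wedge(0,1)=-1$. So $x^*=\beta(b+\xi a)$ with $\beta\ne0$, and $\tau_j=\sgn(\beta\gamma_j)$. Hence $\gamma_j$ eventually has constant sign. But $\gamma_{j+1}\equiv2\gamma_j+1\pmod2$, which means that $\gamma_{j+1}=2\gamma_j-\sgn\gamma_j$. Therefore
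$$1-|\gamma_{j+1}|=2(1-|\gamma_j|)$$
for all large $j$. This is impossible for numbers in $(0,1]$.
\end{proof}

\begin{proof}[Proof of \ref{A1} $\Rightarrow$ \ref{A3}]
By Lemma \ref{lem:rational} and \eqref{eq:shape}, there are no limit obstructions at all. Let $k\ge1$ and $v\in\Lambda_k^*$. The vector $2v$ lies in $\Lambda_{2k}^*$ and is not $2k$-odd, so $Q^*(2v)/(2k)$ is even by Lemma \ref{lem:none}. We conclude that
\begin{equation}\label{eq:div}
k\mid q^*(v)\quad\Longrightarrow\quad Q^*(v)\in k\ZZ.
\end{equation}
In particular, $Q^*$ takes integer values.

Call $c_i$ \emph{good} if $|Q(c_i)|<1/2$. There are infinitely many good convergents; suppose that the limits were taken along such. Then $Q^*(1,0)=0$ and $x^*(1,0)=1$, so $y^*(1,0)=0$ and $y^*(0,1)=-1$. It follows that
$$\lim T_{i-1}/T_i=|x^*(0,1)|=|Q^*(0,1)|=\lim|Q(c_{i-1})|\in\{0,1\}.$$
If this limit is $0$, put $c_i'=c_{i-1}$. If it is $1$, then eventually $c_{i-1}$ is not good and $c_{i-2}=c_i-c_{i-1}$; put $c_i'=c_{i-2}$. In both cases $c_i'=\iota_i(v')$ for a fixed $v'$ with $x^*(v')=0$. So for large $i$, the vector $c_i'$ is the last good convergent before $c_i$, and
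$$|c_i\wedge c_i'|=1,\qquad q(c_i')/q(c_i)\to0.$$
In the basis $(1,0),v'$ we have $Q^*(a,b)=\pm ab$. Apply \eqref{eq:div} to a vector with coordinates $a\equiv q^*(v')$ and $b\equiv-q^*(1,0)$ modulo $k$. It shows that $k\mid q(c_i)q(c_i')$ for all large $i$ in our sequence.

Every infinite set of good convergents contains a sequence with these properties. Hence the good convergents, with finitely many omitted, satisfy \ref{A3}.
\end{proof}

\subsection{Rapidly decaying rates}

\begin{theorem*}[\ref{B2}, restated]
If $\psi(x)\le x$ and $\psi(\psi(x)^{1/50})\ge(\log x)(\log\log x)^4$ for large $x$, then $\cA$ is not a basis of order $2$.
\end{theorem*}

\begin{proof}
Suppose that it is. Let $T=q(c_i)$ be a sufficiently large denominator of a convergent, and put
$$P=11\log T,\qquad J=6\log P,\qquad |v|=|q(v)|/T+T|y(v)|.$$
We call the two summands in $|v|$ the \emph{components} of $v$. We have $|v\wedge w|\le|v||w|$ and $|Q(v)|\le|v|^2/4$. Since $|c_i|,|c_{i-1}|\le2$, every non-zero $v\in\ZZ^2$ has $|v|\ge1/2$.

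The letter $p$ will denote a prime in $(P,2P]$. By the prime number theorem, the product of these primes is $T^{11+o(1)}$. We will show that it is at most $T^{10}$.

Say that a line through the origin \emph{captures} $p$ if it contains a vector $v\in\ZZ^2\setminus p\ZZ^2$ with $p\mid q(v)$ and $|v|\le P^3$. In that case $p\mid q(v_0)$ for a primitive vector $v_0$ on the line, and $0<|q(v_0)|\le P^3T$. So the primes captured by any one line have product at most $T^2$.

\smallskip
\emph{Step 1: discarding three lines.}
By Minkowski's theorem, there is a vector $z_p$, primitive in $\Lambda_{2p}$, with $|z_p|\le2\sqrt p\le3\sqrt P$. It is too short to lie in $p\ZZ^2$, so its line captures $p$. Also $|Q(z_p)|\le p$.

If $|Q(z_p)|\le1/P$, then one component of $z_p$ is at most $4/P$. Two such vectors with the same small component have determinant at most $24/\sqrt P<1$ in absolute value, so they are parallel. Thus two lines capture all these primes, and we discard them.

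For the other primes, let $X_p=2p/|Q(z_p)|\in[2,4P^2]$, and let $a_p$ be an integer nearest to $X_p$. Let $M=P^{6+o(1)}$ be the product of the odd primes up to $J$. If $M$ divides both $a_pq(z_p)$ and $a_{p'}q(z_{p'})$, then it divides $a_pa_{p'}(z_p\wedge z_{p'})=O(P^5)$, so $z_p$ and $z_{p'}$ are parallel. Thus one line captures all $p$ with $M\mid a_pq(z_p)$, and we discard these too.

The discarded primes have product at most $T^6$. Let $\mathcal P$ be the set of remaining primes. It suffices to show that their product is at most $T^4$.

\smallskip
\emph{Step 2: finding obstructions.}
Put $\delta=1/(200J^2)$. We claim that for each $p\in\mathcal P$ there is an obstruction $v_p$ of level $k_p=2pr$, with $r\le J$ odd, such that
$$|Q(v_p)|<(1-\delta)k_p,\qquad|v_p|\le P^3.$$

Write $z=z_p$. If $z$ is $2p$-odd, take $v_p=z$ and $r=1$. Otherwise choose $w$ and $f$ as in \eqref{eq:f}, with $k=2p$. If $|f(t)|<1-\delta$ for some even $t$, take $v_p=w+tz$ and $r=1$.

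If there is no such $t$, then $X_p\ge14J$ by Lemma \ref{lem:parabola}. Choose an odd prime $r\le J$ not dividing $a_pq(z)$. The even $t$ with $r\mid q(w+tz)$ form a class $t_0+2r\ZZ$, and for these $t$ the vector $w+tz$ is $2pr$-odd. Suppose that $|f|\ge(1-\delta)r$ on this class. The polynomial $t\mapsto f(rt)/r$ has discriminant $1$ and leading coefficient $\pm r/X_p$, so Lemma \ref{lem:parabola} gives
$$\dist(X_p,2r\ZZ)\le5r\sqrt\delta<1/2.$$
Then $r\mid a_p$, contrary to the choice of $r$. So some $v_p=w+tz$ with $t$ in this class has $|Q(v_p)|<(1-\delta)2pr$.

It remains to bound $|v_p|$ when $v_p=w+tz$. The numbers $q(v_p)y(z)$ and $q(z)y(v_p)$ differ by $2p$, and their product is $Q(v_p)Q(z)=O(P^2J)$. So both are $O(P\sqrt J)$. Both components of $z$ are at least $|Q(z)|/|z|\gg P^{-3/2}$. Hence $|v_p|\ll P^{5/2}\sqrt J$, and the claim follows.

We may assume that $q(v_p)>0$. As $v_p$ is also $2$-odd, Lemma \ref{lem:c0} gives $|Q(v_p)|\ge c_0$. So $q(v_p)\ge c_0T/P^3$, and $v_p$ is an obstruction at some $N_p\ge2\sqrt T$. Moreover $v_p\notin p\ZZ^2$, since otherwise $v_p/p$ would be $2$-odd with $|Q(v_p/p)|\le2J/P<c_0$.

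\smallskip
\emph{Step 3: approximate divisibility.}
Let $L=\psi(\sqrt T)^{1/50}$. The hypotheses give
$$L^{50}\le\sqrt T,\qquad L\ge\psi(L)\gg PJ^4.$$
In particular $P<k_p\le L$. The strength of $v_p$ is at least $\delta/k_p\gg1/(PJ^3)$, which exceeds $2\e(L)$. By Lemma \ref{lem:evade}, the smaller summand $n$ in a representation of $N_p$ satisfies $n<L$. Multiplying \eqref{eq:evade} by $k_p$ gives
$$\norm{Q(v_p)/k_p+k_pn^2\a}\le2L^{-49}.$$
By Dirichlet's theorem there is a positive integer $b\le L^{25}$ with $\norm{b\a}\le L^{-25}$. Then $\norm{bQ(v_p)/k_p}\le2L^{-22}$. So there are integers $I_p$ with
\begin{equation}\label{eq:Ip}
|bQ(v_p)-I_p|\le2L^{-21},\qquad p\mid I_p,\qquad0<|I_p|\le T^{1/3}.
\end{equation}
The last condition follows from $c_0\le|bQ(v_p)|\le L^{26}$.

\smallskip
\emph{Step 4: exact divisibility.}
The line through $v_p$ captures $p$, so we are done if the $v_p$ lie on at most two lines. Otherwise choose pairwise non-proportional $u_1,u_2,u_3$ among them, and let $I^{(1)},I^{(2)},I^{(3)}$ be the corresponding integers from \eqref{eq:Ip}. Put $D=(u_1\wedge u_2)(u_2\wedge u_3)(u_3\wedge u_1)$ and
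$$G(v)=D\sum_{j=1}^3I^{(j)}\prod_{l\ne j}\frac{v\wedge u_l}{u_j\wedge u_l}.$$
This quadratic form has integer coefficients. By Lagrange interpolation, replacing each $I^{(j)}$ with $bQ(u_j)$ turns it into $DbQ(v)$. When $v=v_p$, each determinant in the formula is at most $P^6\le L^6$ in absolute value. So \eqref{eq:Ip} gives $|G(v_p)-DI_p|\le8L^{-3}<1$, and hence
$$G(v_p)=DI_p\qquad\text{for all }p\in\mathcal P.$$
Modulo $p$, the vector $v_p$ is a non-zero multiple of $(0,1)$. Therefore every $p\in\mathcal P$ divides $G(0,1)$.

If $G(0,1)=0$, then $q(u_1)$ divides $G(u_1)=DI^{(1)}$. This is impossible, because $0<|DI^{(1)}|\le P^{18}T^{1/3}<q(u_1)$. Hence
$$\prod_{p\in\mathcal P}p\le|G(0,1)|\le3T^{1/3}P^6(P^3T)^2\le T^3.\qedhere$$
\end{proof}

\section{Equidistribution and exceptional reals}\label{sec:pos}

We now prove the remaining parts of Theorem A, and item \ref{B1}.

\subsection{Missing integers have strong obstructions}

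Write $\Delta(H)=\min_{1\le h\le H}\norm{h\a}$. The following proposition refines \cite[Lemmas 2.1 and 2.2]{Kon}, and the proof follows the same outline. The gain is that the strength is bounded in terms of $\e(L)$, where $L$ may be far smaller than $N$. This is where $\psi\circ\psi$ enters.

\begin{proposition}\label{prop:strong}
There is an absolute constant $C_1$ with the following property. Let $\e$ be a rate and $N\ge1$ an integer, and put $H=\psi(N)^{C_1}$ and $L=H/\Delta(H)$. If $N\ge L$ and $N\notin2\cA$, then there is an obstruction at $N$ of strength at least $\e(L)/2$.
\end{proposition}

\begin{proof}
Let $C_0$ be the constant in Fact \ref{fact:weyl}. Put $\eta=\e(N)/4$, $B=2\eta^{-C_0}$ and $C_1=20C_0$, so that $B\ge16$ and $H\ge B^5$.

Fact \ref{fact:weyl} applies to $(n^2\a,(N-n)^2\a)$ for $1\le n\le N$. It gives $(h_1,h_2)\ne0$ with $|h_1|,|h_2|\le B/2$ and
$$\norm{(h_1+h_2)\a}\le B/N^2,\qquad\norm{2h_2N\a}\le B/N.$$
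Use the second inequality if $h_2\ne0$, and the first otherwise. After removing a common factor, we obtain coprime $k,m$ with
$$1\le k\le B,\qquad\lambda:=kN\a-m,\qquad0<|\lambda|\le B/N.$$
Let $Y=\lceil B/\Delta(H)\rceil$. From $N\ge L\ge B^5/\Delta(H)$ we get
$$k(Y+1)\le L/4,\qquad(2Y+1)|\lambda|\le\eta.$$

Put $\phi(n)=(N-n)^2\a-n^2\a=(N-2n)(m+\lambda)/k$, and note that $\phi(n+k)\equiv\phi(n)-2\lambda\pmod1$. Take any integer $j\in[-k,N]$ with $j\equiv N\pmod2$, and let $n_0=(N-j)/2$. For $1\le h\le B$ we have $\norm{hk^2\a}\ge\Delta(H)>B/Y^2$. So by Fact \ref{fact:weyl} there is $n=n_0+kt$, with $1\le t\le Y$, such that $\norm{(N-n)^2\a}\le\eta$. Since $n\le N$, we have $N-n\in\cA$, and hence $n\notin\cA$. This gives
$$\e(n)<\norm{n^2\a}\le\eta+\norm{\phi(n_0)}+2Y|\lambda|.$$
As $2\eta\le\e(n)/2$, we conclude that
\begin{equation}\label{eq:phi}
\norm{j(m+\lambda)/k}>|\lambda|+\tfrac12\e(n_0+kY).
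\end{equation}

If $N$ is even, this fails for $j=0$. If $N$ and $k$ are odd, it fails for $j=k$. So $N$ is odd, $k$ is even and $m$ is odd. Now let $j$ be the largest integer not exceeding $\min(N,1/|\lambda|)$ with $jm\equiv-\sgn\lambda\pmod k$. It is odd and greater than $-k$, and
$$\norm{j(m+\lambda)/k}\le\frac{1-j|\lambda|}k\le|\lambda|+\frac{1-\min(N|\lambda|,1)}k.$$
Comparing with \eqref{eq:phi}, we find that $N|\lambda|<1$. Thus $(kN,m)$ is an obstruction of strength $(1-N|\lambda|)/k$. Also $j>N-k$, so $n_0+kY\le L$, and \eqref{eq:phi} shows that the strength exceeds $\e(L)/2$.
\end{proof}

\begin{remark}
For Erd\H{o}s's original set, the proposition gives
$$|\{1,\dots,T\}\setminus2\cA|\ll(\log T)(\log\log T)^2,$$
in place of the bound $\log^{O(1)}T$ in \cite{Kon}. Indeed, $\Delta(H)\gg1/H$ for $\a=\sqrt2$, so each large missing $N\le T$ has an obstruction of level at most $K=O(\log\log T)$. In a range $X\le q(v)<2X$ the values $y(v)$ are $\gg1/X$ apart, so only $O(K)$ vectors have $|Q(v)|<K$. There are $O(\log T)$ ranges to consider, and each vector accounts for at most $K$ values of $N$.
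\end{remark}

\subsection{Avoiding obstructions}

Divisibility of the denominators was used to exclude obstructions in \cite[Proposition 2.9]{Kon}. The next lemma does this quantitatively, and without the growth restriction imposed there.

\begin{lemma}\label{lem:avoid}
Let $K\ge2$. Let $z_j=(q_j,m_j)$, for $j=i-1,i,i+1$, be integer vectors with $q_j>0$. Suppose that $|z_i\wedge z_{i-1}|=1$, that $|y(z_j)|\le2/q_{j+1}$ for $j=i-1,i$, and that
$$R:=\min(q_i/q_{i-1},\,q_{i+1}/q_i)\ge200K^2,\qquad2k\mid q_{i-1}q_i\ \text{ for all }k\le K.$$
Then every obstruction $v$ with $\sqrt{q_{i-1}q_i}\le q(v)\le\sqrt{q_iq_{i+1}}$ has strength less than $1/K$.
\end{lemma}

\begin{proof}
We may assume that the level $k$ is at most $K$. Write $v=az_i+bz_{i-1}$ and $q=q(v)$. Suppose first that $ab=0$. Then $v$ is an odd multiple of $z_i$ or $z_{i-1}$, as $m(v)$ is odd. So one of the coprime numbers $q_i,q_{i-1}$ has the same $2$-adic valuation as $k$, which contradicts $2k\mid q_{i-1}q_i$. Hence $ab\ne0$.

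Each prime power dividing $k$ divides one of $q_i,q_{i-1}$ and is coprime to the other. Since $k\mid aq_i+bq_{i-1}$, it follows that $k\mid ab$. Next, \eqref{eq:wedge} and $|y(v)|<k/q$ give
$$|b|\le\frac{2q}{q_{i+1}}+\frac{kq_i}q\le\frac12+\frac{kq_i}q,\qquad
|a|\le\frac{2q}{q_i}+\frac{kq_{i-1}}q\le\frac{2q}{q_i}+\frac12.$$
Thus $|b|\le2kq_i/q$ and $|a|\le4q/q_i$, and altogether $k\le|ab|\le8k$. Finally,
$$Q(v)=a^2Q(z_i)+b^2Q(z_{i-1})+ab\big(\pm1+2q_{i-1}y(z_i)\big).$$
Here $|Q(z_i)|,|Q(z_{i-1})|\le2/R$ and $|2q_{i-1}y(z_i)|\le1/R$. So
$$|Q(v)|\ge|ab|-5a^2b^2/R\ge k-320k^2/R,$$
and the strength is at most $320/R<1/K$.
\end{proof}

\begin{proof}[Proof of Theorem A, assuming \ref{B1}]
We have already shown that \ref{A1} implies \ref{A3}. Assume \ref{A3}, and put $z_i=(q_i,m_i)$. For large $i$ we have
$$|\a-m_i/q_i|\le\sum_{j\ge i}\frac1{q_jq_{j+1}}\le\frac2{q_iq_{i+1}}.$$
Fix a constant $\e\le1/2$. Lemma \ref{lem:avoid} applies with $K=2/\e$ for all large $i$, so no large $N$ has an obstruction of strength at least $\e/2$. In Proposition \ref{prop:strong} the number $L$ is now independent of $N$, and \ref{A2} follows.

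Assume \ref{A2}. Choose $N_2<N_3<\cdots$ so that $2\cA^\a_{1/j}$ contains all $N\ge N_j$. Set $\e=1/j$ on $[N_j,N_{j+1})$, and $\e=1/2$ below $N_2$. Then $2\cA^\a_\e$ contains all $N\ge N_2$, which is \ref{A1}.

The dimension of $E$ is at least $1/2$ by \ref{B1}. For the upper bound we use a covering of the kind introduced by Good \cite{Good}. Fix $\sigma>1/2$, and choose an integer $B\ge3$ with $2\sum_{b\ge B}(b-1)^{-2\sigma}\le1/2$. If $\a\in E$, then from some index on we have
$$z_{i+1}=b_iz_i\pm z_{i-1},\qquad b_i\ge B,\qquad q_{i+1}\ge(b_i-1)q_i,\qquad|\a-m_i/q_i|\le q_i^{-2},$$
with integers $b_i$. There are countably many choices for the first two vectors of such a chain. For each choice, the sum of $q^{-2\sigma}$ over the last vectors $(q,m)$ of all continuations by $l$ steps is at most $2^{-l}$. So the corresponding $\a$ form a set of $\sigma$-dimensional Hausdorff measure $0$.
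\end{proof}

\subsection{The construction}

\begin{theorem*}[\ref{B1}, restated]
Let $C=3C_1$ and $g(x)=\psi(\psi(x)^C)$. If $\e\to0$ and $g(x)=o(\log x)$, then $\cA$ is a basis of order $2$ for a set of $\a$ of Hausdorff dimension $1/2$.
\end{theorem*}

\begin{proof}
These $\a$ lie in $E$, and the upper bound for the dimension of $E$ did not use \ref{B1}. So only the lower bound is needed.

Choose a non-increasing sequence $\rho_i\to0$ with $i^{-1/2}\le\rho_i\le1$ such that, for large $i$, we have $g(x)\le\rho_i^3\log x$ whenever $x\ge i$. Let $\ell_0=1$ and
$$\ell_i=(1+\rho_i)\ell_{i-1},\qquad A_i=\exp(\ell_i-\ell_{i-1}),\qquad K_i=\lceil\rho_i^2\ell_i\rceil,$$
$$M_i=2\lcm(1,\dots,K_i),\qquad D_i=M_iM_{i+1}M_{i+2}.$$
Then $\log\ell_i\gg\sqrt i$, $\ell_{i+1}\sim\ell_i$ and $K_i\to\infty$. Chebyshev's estimate gives $\log D_i\ll\rho_i^2\ell_i=o(\log A_i)$.

We build $\a=[0;a_1,a_2,\dots]$, with denominators $q_i=a_iq_{i-1}+q_{i-2}$. Fix a large odd $i_0$, and put $a_i=1$ for $i<i_0$. For $i\ge i_0$ we require that
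$$\gcd(q_i,M_{i+1}M_{i+2})=1\quad(i\text{ odd}),\qquad M_iM_{i+1}\mid q_i\quad(i\text{ even}).$$
Given the earlier digits, the requirement holds for all $a_i$ in some class modulo $D_i$. For odd $i$ this is because $\gcd(q_{i-1},q_{i-2})=1$. For even $i$ it is because $q_{i-1}$ is invertible modulo $M_iM_{i+1}$. We fix one such class, and allow any $a_i\in[A_i,2A_i]$ in it. Let $\Gamma$ be the resulting Cantor set.

Let $\a\in\Gamma$. Then $\log q_i=\ell_i+O(i)\sim\ell_i$, and for large $i$,
$$M_i\mid q_{i-1}q_i,\qquad\min(a_i,a_{i+1})\ge200K_i^2,\qquad2g(q_{i+1})\le K_i.$$
Since $\log q_{i+1}\sim\log q_i$, Fact \ref{fact:cf} gives $\Delta(H)\ge H^{-2}$ for large $H$. So for large $N$, the number $L$ in Proposition \ref{prop:strong} is at most $\psi(N)^C$. Also $\psi(N)^C\le N$, since otherwise $N^{1/C}<\psi(N)\le g(N)\le\log N$.

Thus a large $N\notin2\cA$ would have an obstruction $v$ of strength at least $1/(2g(N))$. Choose $i$ with $\sqrt{q_{i-1}q_i}\le q(v)\le\sqrt{q_iq_{i+1}}$. Then $N\le q_{i+1}$, so the strength is at least $1/K_i$, contradicting Lemma \ref{lem:avoid}. Hence $\cA$ is a basis of order $2$.

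To bound the dimension of $\Gamma$, choose each digit uniformly among its $A_i^{1-o(1)}$ allowed values. Each allowed cylinder of order $i$ then has mass at most $\exp(-(1-o(1))\ell_i)$. Since $D_j\ge2$ for all $j$, any two of these cylinders are separated by an unused cylinder of some order $j\le i$, whose length is $\exp(-2\ell_j+O(j))$. So their distance is at least $\delta_i=\exp(-2\ell_i-C'i)$, for a suitable constant $C'$. An interval of length $r\in[\delta_{i+1},\delta_i)$ meets at most one of them, and therefore has mass at most $r^{1/2-o(1)}$. By the mass distribution principle, $\Gamma$ has dimension at least $1/2$.
\end{proof}

\section{Polynomial rates}\label{sec:poly}

In this section $\e(n)=n^{-\theta}$, and we prove Theorem C. By monotonicity it is enough to treat rational $\theta<1$, so the exceptional null sets may depend on $\theta$. Throughout, $T$ runs over powers of $2$, and $[T]=\{1,\dots,T\}$.

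The second half of \ref{C1} is simple. We have $\int_0^1|\cA\cap[T]|\,d\a\ll T^{1-\theta}$, so the Borel--Cantelli lemma gives $|\cA\cap[T]|\le T^{1-\theta+o(1)}$ for almost all $\a$. If $\theta>1/2$, then $|2\cA\cap[T]|=o(T)$.

\subsection{Reduction to moments}

Fix $\theta<\theta'<1/2$, and put $\eta=T^{-\theta}$ and $H=T^{\theta'}$. Let $\varphi\ge0$ be a smooth function supported in $[-1,1]$ with integral $1$. Define functions on $\ZZ$ by
$$u=1_{[T]},\qquad f(n)=\frac{u(n)}\eta\sum_{j\in\ZZ}\varphi\Big(\frac{\a n^2+j}\eta\Big),\qquad g=f-u.$$
For large $T$, the function $f$ is supported in $\cA$. Write $e(t)=e^{2\pi it}$ and $\hat g(\xi)=\sum_ng(n)e(n\xi)$. Norms of $\hat g$ are taken on $[0,1]$. By Poisson summation and the rapid decay of the Fourier transform of $\varphi$,
\begin{equation}\label{eq:ghat}
\hat g(\xi)=\sum_{0<|h|\le H}w_h\sum_{n\in[T]}e(h\a n^2+n\xi)+O(1),
\end{equation}
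where the $w_h$ are independent of $\a$ and $\xi$, and $|w_h|\le1$. Since $0\le f\ll H$, we also have
\begin{equation}\label{eq:L2}
\norm{\hat g}_2^2\ll T+H\sum_nf(n).
\end{equation}

\begin{lemma}\label{lem:moments}
If $\norm{\hat g}_4^4=o(T^3)$, then $\cA$ is an almost basis of order $2$, and $\sum_nf(n)\ll T$. If also $\norm{\hat g}_3^3=o(T^2)$, then $\cA$ is a basis of order $3$.
\end{lemma}

\begin{proof}
We have $\norm{\hat u}_2^2=T$ and $\norm{\hat u}_4^4\le T^3$. By Parseval's identity and H\"older's inequality,
$$\norm{f*f-u*u}_{\ell^2}\le2\norm{\hat u}_4\norm{\hat g}_4+\norm{\hat g}_4^2=o(T^{3/2}).$$
As $u*u\gg T$ on $(T/2,T]$, only $o(T)$ integers in this range lie outside $2\cA$. Summing $f*f$ over $[2T]$ also gives $(\sum_nf(n))^2=T^2+o(T^2)$. Next,
$$|f*f*f-u*u*u|\le3\norm{\hat u}_2\norm{\hat u}_4\norm{\hat g}_4+3\norm{\hat u}_2\norm{\hat g}_4^2+\norm{\hat g}_3^3=o(T^2)$$
pointwise, while $u*u*u\gg T^2$ on $(T/2,T]$.
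\end{proof}

\subsection{Almost all reals}

As in metric work on pair correlations \cite{RS}, averaging over $\a$ reduces matters to counting solutions of a Diophantine equation.

\begin{proof}[Proof of \ref{C1} and \ref{C2}]
By \eqref{eq:ghat} and orthogonality, $\int_0^1\norm{\hat g}_4^4\,d\a\ll1+Z$, where $Z$ counts the solutions of
$$n_1+n_2=n_3+n_4,\qquad\sum_{j=1}^4h_jn_j^2=0,\qquad n_j\in[T],\quad0<|h_j|\le H.$$
For fixed $h_1,\dots,h_4$, eliminating $n_4$ leaves a non-zero ternary quadratic form, which is singular exactly when $\sum_j1/h_j=0$. By Fact \ref{fact:hb}, the non-singular forms contribute at most $H^4T^{1+o(1)}$.

For the singular forms we use an argument of Karatsuba \cite{Kar}. If $\sum_j1/h_j=0$, then no prime divides exactly one of the $h_j$, so $|h_1h_2h_3h_4|$ is squarefull. There are $O(H^2)$ squarefull numbers up to $H^4$, so the divisor bound leaves at most $H^{2+o(1)}$ quadruples. Each contributes $O(T^2)$ solutions.

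Since $H^2\le T$, we obtain $Z\le(HT)^{2+o(1)}$. By the Borel--Cantelli lemma, almost all $\a$ satisfy
$$\norm{\hat g}_4^4\le(HT)^{2+o(1)}=o(T^3).$$
Lemma \ref{lem:moments} now gives \ref{C1}. With \eqref{eq:L2}, it also gives $\norm{\hat g}_2^2\ll HT$. Hence
$$\norm{\hat g}_3^3\le\norm{\hat g}_4^2\norm{\hat g}_2\le(HT)^{3/2+o(1)}.$$
This is $o(T^2)$ if $\theta'<1/3$, and \ref{C2} follows.
\end{proof}

\subsection{Reals of irrationality exponent $2$}

\begin{proof}[Proof of \ref{C3}]
The hypothesis says that $\norm{j\a}\ge j^{-1-o(1)}$. So the points $j\a$, for $0\le j\le2HT$, are $(HT)^{-1-o(1)}$-separated modulo $1$. Weyl differencing and the divisor bound give, uniformly in $\xi$,
$$\sum_{0<|h|\le H}\Big|\sum_{n\in[T]}e(h\a n^2+n\xi)\Big|^2\ll HT+T^{o(1)}\sum_{1\le j\le2HT}\frac1{\norm{j\a}}\le(HT)^{1+o(1)}.$$
By \eqref{eq:ghat} and the Cauchy--Schwarz inequality, $\norm{\hat g}_\infty\le HT^{1/2+o(1)}$. In particular $\sum_nf(n)=T+\hat g(0)\ll T$, so $\norm{\hat g}_2^2\ll HT$ by \eqref{eq:L2}. Therefore
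$$\norm{\hat g}_4^4\le H^3T^{2+o(1)},\qquad\norm{\hat g}_3^3\le H^2T^{3/2+o(1)}.$$
Apply Lemma \ref{lem:moments}, taking $\theta'<1/3$ for the first assertion and $\theta'<1/4$ for the second.
\end{proof}

\appendix
\section{Quoted results}

\begin{fact}[\cite{Khi}]\label{fact:cf}
Let $m_i/q_i$ be the convergents of an irrational $\a=[a_0;a_1,\dots]$, and let $c_i=(q_i,m_i)$. Then $c_i=a_ic_{i-1}+c_{i-2}$, $|c_i\wedge c_{i-1}|=1$ and $|q_i\a-m_i|<1/q_{i+1}$. For $1\le h<q_i$ one has $\norm{h\a}\ge1/(2q_i)$. Infinitely many $i$ satisfy $q_i|q_i\a-m_i|<1/2$. The reals with prescribed digits $a_0,\dots,a_i$ form an interval, the \emph{cylinder of order $i$}, of length $1/(q_i(q_i+q_{i-1}))$.
\end{fact}

The quantitative form of Weyl's theorem below follows from \cite[Theorem 2.9]{GT}, applied on a torus; see also \cite[Theorem 2.4]{Kon}.

\begin{fact}\label{fact:weyl}
There is an absolute constant $C_0\ge1$ with the following property. Let $d\in\{1,2\}$, $0<\eta\le1/8$, $Y\ge1$ and $\beta_0,\beta_1,\beta_2\in\RR^d$. Suppose that $\beta_2t^2+\beta_1t+\beta_0\notin[-\eta,\eta]^d+\ZZ^d$ for $t=1,\dots,Y$. Then there is a non-zero $h\in\ZZ^d$, with entries at most $\eta^{-C_0}$ in absolute value, such that $\norm{h\cdot\beta_j}\le\eta^{-C_0}Y^{-j}$ for $j=1,2$.
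\end{fact}

\begin{fact}[{\cite[Theorem 3]{HB}}]\label{fact:hb}
For every $\delta>0$, a non-singular integral ternary quadratic form has $O_\delta(T^{1+\delta})$ primitive zeros in $[-T,T]^3$, uniformly in its coefficients. Summing over common divisors gives the same bound for all integer zeros.
\end{fact}

\end{document}
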